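\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{thm}{Theorem}
\newtheorem{pr}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb C}
\title{On entire gonometric families of cycles of constant curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We find all families of cycles which have one cycle about each point of the plane and whose angle metric has constant curvature $K\le0$ or $K=1$. For $K<0$ they correspond bijectively to plane convex bodies. For $K=0$ they are expressed through Riemann maps, apart from the families of constant radius and one exceptional series.
\end{abstract}

\section{Gonometric families of cycles}

A smooth positive function $\phi$ defines the family of cycles with centres $x=x_1+ix_2$ and radii $\phi(x)$. Its angle metric is
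\begin{equation}\label{metric}
g=\frac{|dx|^2-d\phi^2}{\phi^2},
\end{equation}
which is nondegenerate where $|\nabla\phi|\ne1$. The formula for the curvature $K$ of $g$ given by Dryuma \cite{Dr} can be written as
\begin{equation}\label{MA}
\det\nabla^2u=(1-K)\,(1-|\nabla\phi|^2)^2,\qquad u=\tfrac12(\phi^2-|x|^2).
\end{equation}

We call a solution \emph{entire} if $\phi$ is positive and $g$ is nondegenerate on the whole plane. Then $|\nabla\phi|<1$ everywhere, because $|\nabla\phi|\le\varepsilon$ at a minimum point of $\phi+\varepsilon\sqrt{1+|x|^2}$. Thus entire solutions are the entire spacelike graphs in the steady state half of de Sitter 3-space.

For $K<1$ the matrix $\nabla^2u$ is definite. The solution is of the \emph{first kind} if $\nabla^2u>0$ and of the \emph{second kind} if $\nabla^2u<0$. A \emph{convex body} is a compact convex set with nonempty interior.

\section{Entire congruences of cycles of constant curvature}

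Particular solutions of (\ref{MA}) were sought in \cite{Dr} for $K=0,1,-1$. The following theorem gives all entire solutions in these three cases, and for every other negative $K$.

\begin{thm}
\begin{enumerate}
\item For each $K<1$, the map
\[
\phi\longmapsto \bigcap_{x\in\C}\{\xi:\ |\xi-x|\le\phi(x)\}
\]
is a bijection from the entire solutions of the first kind onto the convex bodies of the plane.
\item For $K<0$ every entire solution is of the first kind.
\item For $K=0$ the entire solutions are the constants and the functions given parametrically by
\begin{equation}\label{par}
x=S-T\coth t,\qquad \phi=\frac{|T|}{\sinh t},\qquad T=\frac{dS}{ds},\quad t=\Re s,
\end{equation}
with one of the following choices.
\begin{itemize}
\item[(a)] $S=f(\lambda)$, $s=\log\lambda$, where $f$ maps $|\lambda|>1$ conformally onto the exterior of a convex body $P$ and $f(\infty)=\infty$. This is the solution of the first kind corresponding to $P$.
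\item[(b)] $S$ maps $\Re s>0$ conformally onto an unbounded convex domain, and $S(\infty)=\infty$.
\item[(c)] Up to a similarity of the plane, for some $a>0$,
\[
S=aw+\coth w,\qquad s=a\cosh w-\log\tanh\frac w2,\qquad |\Im w|<\frac\pi2 .
\]
\end{itemize}
At $\lambda=\infty$ and at $w=0$ the formulas are extended by continuity.
\item For $K=1$ the entire solutions are, up to a motion, the functions $\phi=\sqrt{x_2^2+\psi(x_1)^2}$ with $\psi>0$ and $|\psi'|<1$.
\end{enumerate}
\end{thm}

No growth or completeness assumption is made. Solutions of the second kind with $0<K<1$, and solutions with $K>1$, are not classified here.

The closest result known to us is the classification of entire surfaces of constant curvature in Minkowski 3-space by Bonsante, Seppi and Smillie \cite{BSS}. In the steady state space, Spruck and Xiao \cite{SX} solved (\ref{MA}) for $K<0$ on bounded domains, with $\phi=0$ on the boundary. Rigidity theorems such as \cite{AA,BLV} concern complete surfaces, and by Section 3 they do not apply to the nonconstant solutions above. The local description of flat surfaces by holomorphic data is due, in the dual hyperbolic setting, to G\'alvez, Mart\'inez and Mil\'an \cite{GMM}. The content of part 3 is the determination of the data that give entire solutions.

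\subsection{Method of solution}

We use the Legendre transformation as in \cite{SX}. Let $\kappa=1-K>0$ and put
\[
\xi=x-\phi\nabla\phi=-\nabla u,\qquad z=\phi\sqrt{1-|\nabla\phi|^2}.
\]
For an entire solution, $x\mapsto\xi$ is a diffeomorphism onto an open convex set $\Omega$, and we regard $z$ as a function on $\Omega$. Equation (\ref{MA}) becomes an equality of area measures,
\begin{equation}\label{tr}
z^{-4}\,d\xi=\kappa\,\phi^{-4}\,dx .
\end{equation}
Comparison of $u$ with its tangent planes gives
\begin{equation}\label{leg}
\phi(x)^2=\max_{\eta\in\Omega}\big(|x-\eta|^2+z(\eta)^2\big)
\quad\text{or}\quad
\phi(x)^2=\min_{\eta\in\Omega}\big(|x-\eta|^2+z(\eta)^2\big)
\end{equation}
for the first and second kind respectively. The extremum is attained at $\eta=\xi(x)$.

For the first kind, (\ref{leg}) shows that $\Omega$ and $z$ are bounded and that $\overline\Omega$ lies in all the discs of the family. A point outside $\overline\Omega$ is excluded from some disc: let $x\to\infty$ along a normal of a line separating the point from $\overline\Omega$. So the intersection of the discs is $\overline\Omega$, and part 1 reduces to the next statement. The existence proof follows the variational approach to curvature problems in \cite{Ol,BC}.

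\begin{pr}\label{p1}
For each $\kappa>0$ and each convex body $P$ there is exactly one entire solution of the first kind with $\overline\Omega=P$.
\end{pr}

\begin{proof}
\emph{Existence.} For a bounded upper semicontinuous function $q\ge0$ on $P$ put
\[
\phi_q(x)^2=\max_{\xi\in P}\big(|x-\xi|^2+q(\xi)\big),\qquad
J(q)=\int_P\frac{d\xi}{q}+\kappa\int_{\C}\big(\phi_0^{-2}-\phi_q^{-2}\big)\,dx .
\]
Each $\phi_q$ is $1$-Lipschitz, and $\phi_0$ is comparable to $1+|x|$. Both integrands are nonnegative, and $J(1)<\infty$. Since $\phi_q^2\ge\max(\phi_0^2,\max q)$ and $\int\phi_0^{-2}=\infty$, a minimizing sequence $q_j$ is uniformly bounded.

We may assume that $\phi_{q_j}\to\psi$ locally uniformly. Put $q(\xi)=\inf_x(\psi(x)^2-|x-\xi|^2)$. Then $q\ge\limsup q_j$ and $\phi_q\le\psi$, so $q$ minimizes $J$ by Fatou's lemma.

Write $\phi=\phi_q$. The function $u=(\phi^2-|x|^2)/2$ is convex, and $q(\xi)=\inf_x(\phi(x)^2-|x-\xi|^2)$. Hence the set $X(x)$ of maximizers in the definition of $\phi(x)$ is $-\partial u(x)$. For almost every $x$ it is a single point $\xi(x)$.

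Let $q_\varepsilon=(1+\varepsilon f)q$ with $f\in C(P)$. Fix such an $x$, and let $\xi_\varepsilon$ be a maximizer for $q_\varepsilon$. Then
\[
\varepsilon\,(fq)(\xi(x))\le\phi_{q_\varepsilon}(x)^2-\phi(x)^2\le\varepsilon\,(fq)(\xi_\varepsilon).
\]
As $\varepsilon\to0$, the points $\xi_\varepsilon$ form a maximizing sequence for $q$. Therefore $\xi_\varepsilon\to\xi(x)$ and $q(\xi_\varepsilon)\to q(\xi(x))$. By dominated convergence, with majorant a multiple of $\phi_0^{-4}$, the vanishing of the first variation gives
\[
q^{-1}d\xi=q\,d\nu ,
\]
where $\nu$ is the image of the finite measure $\kappa\phi^{-4}dx$ under $x\mapsto\xi(x)$. In particular $\int_Pq^{-2}d\xi<\infty$.

Suppose that $q(\xi_0)=0$ for some $\xi_0\in X(x)$. Then
\[
q(\xi)\le|x-\xi_0|^2-|x-\xi|^2\le c|\xi-\xi_0|,
\]
and $q^{-2}$ is not integrable over a triangle in $P$ with vertex $\xi_0$. So $q>0$ on every $X(x)$, and $d\nu=q^{-2}d\xi$. On the closed graph of $X$ we have $q=\phi(x)^2-|x-\xi|^2$, so this positivity is locally uniform in $x$. The points belonging to two different sets $X(x)$ form a null set. Consequently
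\[
\int_{X(E)}q^{-2}d\xi=\kappa\int_E\phi^{-4}dx\qquad\text{for all Borel sets }E .
\]

Thus the Monge--Amp\`ere measure of $u$ has a density lying locally between positive constants. By the theorems of Aleksandrov and Caffarelli, a convex function of two variables with this property is strictly convex and locally $C^{1,\alpha}$; it is locally $C^{2,\alpha}$ if the density is H\"older continuous (see \cite{Fi}).

The first assertion gives $q(\xi(x))=\phi^2(1-|\nabla\phi|^2)>0$ and shows that the density is $\kappa(1-|\nabla\phi|^2)^2$. The second assertion and Schauder estimates show that $\phi$ is a smooth solution. Finally $\overline\Omega=P$, since $\nu$ has full support.

\emph{Uniqueness.} Let $\phi_1,\phi_2$ be solutions with the same $\Omega$, and put $q_j=z_j^2$. By (\ref{leg}), $M=\sup(\phi_1^2-\phi_2^2)$ is finite. By symmetry it suffices to exclude $M>0$.

Suppose first that $M$ is attained. The right side of (\ref{MA}) is
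\[
\kappa\Big(1-\frac{|x+\nabla u|^2}{2u+|x|^2}\Big)^2 ,
\]
which is nondecreasing in $u$ where the bracket is positive. So near a maximum point $u_1-u_2$ is a subsolution of a linear elliptic equation without zero order term. By the strong maximum principle $u_1-u_2\equiv M/2$. The two equations then force $x+\nabla u_1\equiv0$, contrary to convexity.

Suppose now that $M$ is not attained. For $M/2<c<M$ put
\[
E_c=\{\phi_1^2-\phi_2^2>c\},\qquad G_c=\{q_1-q_2>c\}.
\]
By (\ref{leg}), $\xi_1(E_c)\subset G_c\subset\xi_2(E_c)$. As $q_2$ is bounded, $q_1^{-2}\le\vartheta q_2^{-2}$ on $G_c$, with $\vartheta<1$ independent of $c$. Now (\ref{tr}) gives
\[
0<\int_{E_c}\phi_1^{-4}dx\le\vartheta\int_{E_c}\phi_2^{-4}dx<\infty .
\]
As $c\to M$ the sets $E_c$ leave every compact set, so $\phi_1/\phi_2\to1$ uniformly on them. This is a contradiction.
\end{proof}

\subsection{Congruences of zero curvature}

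For any $\phi$, on the set $0<|\nabla\phi|<1$, define $t>0$, $\theta$, $T$ and $S$ by
\begin{equation}\label{defs}
\nabla\phi=-\frac{e^{i\theta}}{\cosh t},\qquad T=\phi\,e^{i\theta}\sinh t,\qquad S=x+T\coth t .
\end{equation}
Write $e^{-i\theta}dx=\phi(\alpha_1+i\alpha_2)$. Then $d\phi/\phi=-\alpha_1/\cosh t$, and $\omega_1=\tanh t\,\alpha_1$, $\omega_2=\alpha_2$ is an orthonormal coframe for $g$. Differentiation gives
\[
d\alpha_1=d\theta\wedge\alpha_2=\tanh t\,dt\wedge\alpha_1,\qquad
d\alpha_2=-d\theta\wedge\alpha_1+\frac{\alpha_1\wedge\alpha_2}{\cosh t}.
\]
With $\beta=(\alpha_2+\cosh t\,d\theta)/\sinh t$ we obtain
\[
d\omega_1=\beta\wedge\omega_2,\qquad d\omega_2=-\beta\wedge\omega_1,\qquad dS=T(dt+i\beta).
\]
So $\beta$ is the connection form, and
\begin{equation}\label{flat}
K=0\iff d\beta=0\iff dS\wedge dT=0 .
\end{equation}
The classical facts on conformal maps and Hardy spaces used below can be found in \cite{Du,Po}.

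\begin{pr}\label{p2}
In the cases (a), (b), (c), formula (\ref{par}) defines an entire solution with $K=0$. In case (a) it is of the first kind and $\overline\Omega=P$.
\end{pr}

\begin{proof}
Put $m=e^{-s}$ and $Q=dT/dS$. In each case $m$, $S-T$ and $mT$ are holomorphic, including at $\lambda=\infty$ and $w=0$. Also $|m|<1$ and $mT\ne0$. Hence
\[
x=S-T-\frac{2\,mT\,\bar m}{1-|m|^2},\qquad \phi=\frac{2|mT|}{1-|m|^2}>0
\]
are smooth.

From (\ref{par}) we get $\Re(dx/T)=-\coth t\,d\phi/\phi$. So wherever $x$ is a local coordinate, $t,T,S$ agree with (\ref{defs}) and $\beta=\Im ds$. Thus $K=0$ there, by (\ref{flat}) and continuity. It remains to show that $x$ is a proper local diffeomorphism, for it is then a diffeomorphism onto $\C$.

We have
\[
x_s=T\,\frac{\cosh2t-Q\sinh2t}{2\sinh^2t},\qquad x_{\bar s}=\frac{T}{2\sinh^2t}.
\]
Hence in any holomorphic parameter the Jacobian of $x$ is
\begin{equation}\label{jac}
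\frac{1+|m|^2}{(1-|m|^2)^3}\Big(|(S-T)'|^2-|m^2(S+T)'|^2\Big).
\end{equation}

(a) Let $f=c\lambda+a_0+a_1/\lambda+\cdots$. Convexity of $P$ means that $Q=1+\lambda f''/f'$ has positive real part, and the area theorem gives $|a_1|<|c|$. The function $G=\lambda^2(Q-1)/(Q+1)$ has $G(\infty)=a_1/c$, so $|G|<1$ by Schwarz's lemma. Hence (\ref{jac}) is negative.

The Schwarz--Pick lemma gives $1-|G|\ge c_0(1-e^{-t})$ with $c_0>0$. So for small $t$
\[
\partial_t\log|T|=\Re Q\le\frac{2}{1-e^{-2t}|G|}\le\frac\gamma t,\qquad\text{with }\gamma<1 .
\]
Therefore $|T|\ge c_1t^\gamma$, and $x\to\infty$ as $t\to0$.

Here $\xi=S-T\tanh t$. To first order at $m=0$,
\[
x=a_0+2a_1m-2c\bar m,\qquad \xi=a_0+2a_1m+2c\bar m .
\]
So $\nabla^2u=-d\xi\cdot dx=4(|c|^2-|a_1|^2)|dm|^2>0$ at that point, and the solution is of the first kind. By Koebe's theorem $tT\to0$ as $t\to0$. Hence $\xi$ tends to $\partial P$, and $\overline\Omega=P$.

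(b) By Study's theorem the images of the half-planes $\Re s>t$ are convex. So $\Re Q\le0$, and (\ref{jac}) is positive. The vector $T$ is the inner normal of such an image. Hence for $t\le4$ and $p=S(4)$,
\[
|x-p|^2\ge|S-p|^2+|T|^2\coth^2t ,
\]
and $|T|$ is nonincreasing in $t$. For $t\ge4$ and a value $p'$ omitted by $S$, Koebe's theorem gives $|T|\le|S-p'|/2$, whence $|x-p'|\ge|S-p'|/3$. Since $S(\infty)=\infty$, these estimates show that $x$ is proper.

(c) Here $T=1/\sinh w$, $S-T=aw+\tanh\frac w2$ and $S+T=aw+\coth\frac w2$. As $\Re\cosh w>0$, we have $(S-T)'\ne0$ and
\[
\Big|\frac{m^2(S+T)'}{(S-T)'}\Big|=\Big|e^{-2a\cosh w}\,\frac{a\cosh w-a-1}{a\cosh w+a+1}\Big|<1 .
\]
At a finite boundary point of the strip, $t\to0$ while $S$ and $T\neq0$ have finite limits, so $x\to\infty$. Further, $t\ge a\Re\cosh w$ and $\coth t\le1+1/t$. These give
\[
|\Re T|\coth t\le|T|+|T|^2/a .
\]
Hence $\Re x\to\pm\infty$ as $\Re w\to\pm\infty$.
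\end{proof}

By Propositions \ref{p1} and \ref{p2}, case (a) exhausts the flat solutions of the first kind. The next statement completes part 3. Its proof uses the horospherical support function of Epstein \cite{Ep}. Hardy spaces were used in a similar way in \cite{KLT} for an overdetermined problem, whose hairpin solution \cite{HHP} resembles case (c).

\begin{pr}\label{p3}
A nonconstant entire solution of the second kind with $K=0$ has the form (b) or (c).
\end{pr}

\begin{proof}
\emph{Step 1. The support function.} Let $\mathcal E\subset\mathbb R^3$ be the closure of
\[
\{(\eta,y):\ \eta\in\Omega,\ y\ge z(\eta)\}.
\]
By (\ref{leg}), $\phi(x)$ is the distance from $O=(x,0)$ to $\mathcal E$, so $\mathcal E\subset\{y>0\}$. Since $\phi$ is differentiable, $p=(\xi,z)$ is the only nearest point. The function $|\eta|^2+z^2$ is twice the Legendre transform of $-u$, hence convex. This says that $\mathcal E$ is convex in the hyperbolic metric of the half-space.

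For $\zeta\in\C$ put
\[
\ell(\zeta)=\min_{(\eta,y)\in\mathcal E}\frac{|\zeta-\eta|^2+y^2}{2y},\qquad \delta(\zeta)=\operatorname{dist}(\zeta,\Omega).
\]
Thus $\ell>0$ is the radius of the largest open ball that is tangent to the plane at $\zeta$ and misses $\mathcal E$. Minimizing first in $y$ shows that $\ell$ is $1$-Lipschitz and that $\ell\ge\delta$.

Let $k=(1+\sqrt{1-|\nabla\phi|^2})^{-1}$ and $O'=O+k(p-O)=(\zeta(x),r)$. Then $r=|p-O'|$, and for $Y\in\mathcal E$
\[
|Y-O'|^2-r^2=(1-k)\big(|Y-O|^2-\phi^2\big)+k|Y-p|^2\ge k|Y-p|^2 .
\]
So $\ell(\zeta(x))=r$. The minimum is attained only at $p$, and it is nondegenerate along the graph of $z$. The first fact makes $x\mapsto\zeta(x)$ injective. The second shows, on differentiating the critical point equation, that $d\zeta$ is invertible. Hence $x\mapsto\zeta$ is a diffeomorphism onto a simply connected domain $D$. On $D$ we have
\begin{equation}\label{ell}
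\zeta=S-T,\quad \ell=|T|e^{-t},\quad \nabla\ell=\frac{\zeta-\xi}{z}=-e^{-t+i\theta},\quad
\delta\le|\zeta-\xi|=\frac{\ell}{\cosh t}<\ell .
\end{equation}

Let $\zeta\notin D$, and let $(\eta,y)$ be a minimizer. Then $y\ge|\zeta-\eta|$, since otherwise we could increase $y$. The hyperbolic plane tangent to the ball at $(\eta,y)$ separates the ball from $\mathcal E$. If $y>|\zeta-\eta|$, this plane is a hemisphere around the ball. Its centre $(x,0)$ then has $(\eta,y)$ as nearest point, so $\zeta=\zeta(x)$, which is excluded.

Hence the plane is vertical, $\ell(\zeta)=\delta(\zeta)$, and $\eta\in\partial\Omega$ is the point of $\overline\Omega$ nearest to $\zeta$. Thus $D=\{\ell>\delta\}$, and we have two consequences at $\zeta\notin D$.
\begin{itemize}
\item By the Lipschitz bound, the ray from $\zeta$ directed away from $\eta$ lies outside $D$.
\item The function $\ell$ lies between $\delta$ and $(|\cdot-\eta|^2+y^2)/2y$. So it is differentiable at $\zeta$, with $\nabla\log\ell=(\zeta-\eta)/|\zeta-\eta|^2$.
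\end{itemize}

\emph{Step 2. Holomorphic data.} By (\ref{ell}), $2\partial_\zeta\log\ell=-1/T$. By (\ref{flat}), $T$ is holomorphic in $\zeta$ where $\nabla\phi\ne0$. So $\log\ell$ is harmonic there and in the interior of the critical set, and by continuity on all of $D$.

Write $\ell=|F|$ with $F$ holomorphic and nowhere zero, and put $m=-F'$, $s=-\log m$. Then
\[
|m|=e^{-t}<1,\qquad T=F/m,\qquad dS=T\,ds .
\]
So $T$ has no zeros, and the poles of $S$ and $T$ are the zeros of $m$. If $D=\C$, then $m$ is constant, hence so are $F$ and $\phi$. Thus $D\ne\C$, and so $\Omega\ne\C$.

As $\zeta\to\zeta_0\in\partial D$, we have $\ell\to\delta(\zeta_0)>0$. So (\ref{ell}) and $S=\xi+T\tanh t$ give
\begin{equation}\label{bd}
|m|\to1,\qquad S\to\text{the point of $\overline\Omega$ nearest to }\zeta_0 .
\end{equation}
In particular $m$ and $S$ are nonconstant.

At each point of $D$, the function $(|\cdot-\xi|^2+z^2)/2z$ touches $\ell$ from above. So the eigenvalues of $\nabla^2\ell$ are at most $1/z=(1+|m|^2)/2\ell$. These eigenvalues are $(|m|^2\pm|2FF''-F'^2|)/2\ell$. Hence
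\begin{equation}\label{rho}
|m^2R|\le1,\qquad\text{where }R=\frac{d(S+T)}{d\zeta}=2\frac{dS}{d\zeta}-1=\frac{2FF''-F'^2}{m^2}.
\end{equation}

\emph{Step 3. The valence of $S$.} Let $h$ be the support function of $\Omega$, and let $N$ be the set of unit vectors where $h$ is finite. It has $n$ components $N_j$, where $n=2$ if $\Omega$ is a strip and $n=1$ otherwise. We claim that, with multiplicities, \emph{$S$ takes each value outside $\overline\Omega$ at most $n-1$ times, and each value in $\Omega$ at most $n$ times.}

Fix $a\notin\partial\Omega$ and put $V=\log(\ell/|\zeta-a|)$, with $V(a)=+\infty$. On $D\setminus\{a\}$ the function $V$ is harmonic and
\[
2\partial_\zeta V=-\frac{S-a}{T(\zeta-a)} .
\]
So its critical points there are exactly the $a$-points of $S$. Outside $D$ its gradient does not vanish, by Step 1. Hence $V$ has no local minimum.

For real $c$ consider the following subsets of $\{V>c\}$:
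\[
E_j(c)=\bigcup_{\nu\in N_j}\{\zeta:\ \zeta\cdot\nu-h(\nu)>e^c|\zeta-a|\}.
\]
Each is connected or empty. Indeed, the members of the union are convex. For $c<0$, those with nearby $\nu$ meet. For $c\ge0$, every nonempty one contains $a$. If $a\notin\overline\Omega$, then $a$ lies in some $E_j(c)$; if $a\in\Omega$, we add the set $E_0(c)=\{a\}$. So we have $L=n$ or $L=n+1$ sets respectively, and they grow as $c$ decreases.

Each component $Z$ of $\{V>c\}$ contains one of these sets. This is clear if $Z$ contains $a$ or a point outside $D$, where $\ell=\delta$. Otherwise $V-c$ on $Z$, extended by zero, would be a nonconstant bounded subharmonic function on $\C$.

At an $a$-point of multiplicity $l$ and level $c$ there are $l+1$ sectors in which $V>c$. Join each sector, within $\{V>c\}$, to one of the sets $E_j(c)$. This defines a bipartite graph on the $a$-points and the $L$ indices $j$. If the total multiplicity were at least $L$, a finite part of the graph would have at least as many edges as vertices, and so a cycle.

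Take an $a$-point of the lowest level $c$ on that cycle. The cycle gives a closed curve in $\{V\ge c\}$ that passes through this point once, along two different sectors. On both sides of the curve there are nearby points with $V<c$, and the winding numbers about them differ by one. So one of them lies in a bounded component of the complement of the curve. There $V$ has a local minimum, a contradiction. The claim follows.

Since $S$ is an open map, it takes every value at most $n$ times and has at most $n-1$ poles, with multiplicities.

\emph{Step 4. The function $m$.} Identify $D$ conformally with the unit disc. The univalent function $\zeta$ lies in some $H^p$ and has finite radial limits almost everywhere. By (\ref{bd}), $m=B\Theta$, where $B$ is a Blaschke product of degree at most $n-1$ and $\Theta$ is the singular inner function of a measure $\mu$.

We have $BT\in H^p$ for some $p>0$. If $S$ has no pole, this holds because holomorphic functions of bounded valence lie in such a class \cite{Ha}. If $S$ has a pole, then $\Omega$ is a strip, which we take to be $|\Im\zeta|<b$. A small disc about the pole covers all large values. By Step 3, $\Im S$ is bounded outside that disc, so $S$ minus its principal part lies in $H^p$.

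It follows that $\log|F|=\log|BT\Theta|$ is at most the Poisson integral of an absolutely continuous measure minus $\mu$. So $\ell\to0$ along the radius at $\mu$-almost every point. On such a radius $\zeta\to\infty$, since $\ell$ is positive and continuous on $\C$, and $\delta\le\ell$ is bounded.

Call a point of the circle an \emph{end} if it is the endpoint of a simple arc along which $\zeta\to\infty$ and $\delta$ is bounded. There are at most $n$ ends. Otherwise take $n+1$ such arcs to distinct ends, disjoint except for a common initial point. Their images cut the plane into $n+1$ regions.

Each region contains a point outside $D$, for otherwise $\zeta\to\infty$ on an arc of the circle. By Step 1 it then contains a ray on which $\delta\to\infty$. But for large $c$ the set
\[
\{\delta>c\}=\bigcup_{\nu\in N}\{\zeta\cdot\nu-h(\nu)>c\}
\]
misses the arcs and has at most $n$ components, a contradiction. Hence \emph{$\mu$ is a sum of at most $n$ atoms, placed at ends.}

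\emph{Step 5. The case without a pole.} Here $m=\Theta$ and $\mu\ne0$. By Step 4, Cauchy's estimates and Koebe's distortion theorem, $R$ grows at most like a power of the reciprocal distance to the circle.

By the Phragm\'en--Lindel\"of principle, a holomorphic function of $\lambda$, bounded by $1$ in $\Re\lambda>0$ and of size $O(\lambda^qe^{-a\lambda})$ on the positive axis, is bounded by $e^{-a\Re\lambda}$. Apply this to (\ref{rho}) at each atom in turn. We obtain $|R|\le1$.

If there are two atoms, then in a half-plane coordinate $s=a\lambda+a'/\lambda+\mathrm{const}$ with $a,a'>0$. At the critical point of $s$ we have $dS=0$, so $R=-1$. Then $R\equiv-1$ and $S$ is constant, which is false. So there is one atom, and $s$ is a conformal coordinate mapping $D$ onto $\Re s>0$.

Put $Q=S''/S'$. Then $R=(1+Q)/(1-Q)$, so $\Re Q\le0$. By the Herglotz representation, the limit
\[
M=\lim_{t\to+\infty}\big(-t\Re Q(t)\big)\in[0,\infty]
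\]
exists. We note that
\begin{equation}\label{nolim}
S(t)\text{ cannot have a finite limit with }S'(t)\to0\text{ as }t\to+\infty ,
\end{equation}
since $\zeta$ would then have a finite limit while $\ell\to0$. If $M>1$, then $|S'(t)|=O(t^{-\gamma})$ with $\gamma>1$, contrary to (\ref{nolim}). So $M\le1$, and
\[
Q=ic-\int_{\mathbb R}\frac{d\tau(y)}{s-iy},
\]
where $c$ is real and $\tau$ is a positive measure of mass $M$.

On the positive axis $\zeta''/\zeta'=Q-Q'/(1-Q)\to ic$. Univalence of $\zeta$ gives $\zeta''/\zeta'=O(1/t)$, so $c=0$. In the disc coordinate $\lambda=(s-1)/(s+1)$,
\[
1+\lambda\frac{S_{\lambda\lambda}}{S_\lambda}=s+\frac{s^2-1}2\,Q
=(1-M)s+\frac12\int\Big(s-iy+\frac{1+y^2}{s-iy}\Big)d\tau(y).
\]
This has positive real part, so $S$ is a conformal map onto a convex domain. Such a map extends continuously to the boundary in the spherical metric. By (\ref{nolim}) and Cauchy's estimate, $S(\infty)=\infty$. This is case (b).

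\emph{Step 6. The case with a pole.} The real axis lies in $\Omega\subset D$, and its two halves determine ends $e_\pm$. The function $\Im S$ is bounded near the circle. By (\ref{bd}), its boundary values are almost everywhere $b$ on one side of this crosscut and $-b$ on the other. By Step 4, $ds=-dm/m$ is a rational differential. It has no zeros on the circle, because the Blaschke factor and the atoms all contribute with the same sign there.

If $e_+=e_-$, then $\Im S$ is almost everywhere constant on the circle. By reflection $S$ is rational and finite on the circle. Then $T=dS/ds$ and $\zeta=S-T$ are bounded near the circle, which is false. So $e_+\ne e_-$, and these are the only ends.

Choose a coordinate $\lambda=e^w$, $\Re\lambda>0$, with the ends at $0,\infty$ and the pole at $c=e^{i\gamma}$, $|\gamma|<\pi/2$. By reflection, $S$ is a nonzero real multiple of $\log\lambda$ plus a rational function with poles only at $c$ and $-\bar c$. Also
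\[
s=a\lambda+\frac{a'}\lambda-\log\frac{\lambda-c}{\lambda+\bar c}+\mathrm{const},\qquad a,a'\ge0 .
\]
So $T=dS/ds$ is rational, and it is imaginary on the imaginary axis. At nonzero finite points of that axis it has no pole, since $ds\ne0$. It has no zero there either, since $\zeta=S-T$ is finite and $|T|=\ell>0$. By Step 2 and symmetry,
\[
T=\frac{A\lambda^l}{(\lambda-c)(\lambda+\bar c)},\qquad l\in\mathbb Z .
\]

Compare the orders of $dS$ and $ds$. At $\infty$ we get $l=1$ if $a>0$, and $l=3$ if $a=0$. At $0$ we get $l=1$ if $a'>0$, and $l=-1$ if $a'=0$. Hence $l=1$ and $a,a'>0$. With $H=\sinh w-i\sin\gamma$ we now have
\[
T=\frac{A}{2H},\qquad ds=\Big(ae^w-a'e^{-w}-\frac{\cos\gamma}H\Big)dw .
\]
The residue of $dS=T\,ds$ at $w=i\gamma$ must vanish:
\[
\frac{ae^{i\gamma}-a'e^{-i\gamma}}{\cos\gamma}+\frac{i\sin\gamma}{\cos^2\gamma}=0 .
\]
The real part gives $a=a'$, and the imaginary part gives $\gamma=0$. Up to an imaginary constant, $s=2a\cosh w-\log\tanh\frac w2$, and
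\[
S=\tfrac A2(2aw+\coth w)+\mathrm{const}.
\]
This is case (c), with $2a$ in place of $a$.
\end{proof}

\begin{rem}
The flat solution in Section 2.2 of \cite{Dr} is case (b) with $S$ linear, so that the convex domain is a half-plane.
\end{rem}

\subsection{Congruences of positive constant curvature}

For $K=1$, equation (\ref{MA}) is $\det\nabla^2u=0$. By the theorem of Hartman and Nirenberg \cite{HN}, the graph of an entire $C^2$ solution is a cylinder. After a rotation, $u=bx_2+u_0(x_1)$. After a translation, $\phi^2=x_2^2+\psi(x_1)^2$, where $\psi>0$ because $\phi>0$. Since
\[
1-|\nabla\phi|^2=\frac{\psi^2(1-\psi'^2)}{\phi^2},
\]
the condition $|\nabla\phi|<1$ is $|\psi'|<1$. Conversely, every such function solves (\ref{MA}). This proves part 4.

\begin{rem}
For $0<K<1$ the solutions of the first kind are described by part 1. Solutions of the second kind also exist, for example $\phi=\sqrt{1+|x|^2}-\sqrt{1-K}$. So the range $K<0$ in part 2 cannot be enlarged to any $K\in[0,1)$.
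\end{rem}

\subsection{Congruences of negative constant curvature}

Let $\kappa=1-K>1$, and suppose that $\phi$ is an entire solution of the second kind. Choose $a$ with $1<a<\sqrt\kappa$, and put
\[
\psi_r=ar-\sqrt{r^2+|x|^2},\qquad u_r=\tfrac12(\psi_r^2-|x|^2).
\]
For $r>0$ we have $\det\nabla^2u_r=a^2(1-|\nabla\psi_r|^2)^2$.

The function $\psi_r$ is negative for $|x|>ar$. Also $\psi_0<\phi$, and $\psi_r(0)\to\infty$ as $r\to\infty$. So for some $r>0$ the graph of $\psi_r$ touches the graph of $\phi$ from below. At the point of contact, $\nabla\psi_r=\nabla\phi$ and $\nabla^2u_r\le\nabla^2u<0$. Hence $\det\nabla^2u\le\det\nabla^2u_r$, that is, $\kappa\le a^2$. This contradiction proves part 2 and completes the proof of the Theorem.

\begin{rem}
The functions proposed for $K=-1$ in \cite{Dr} are given by $x_2=\omega_t$, $\phi=t\omega_t-\omega$, with $\omega=x_1\sqrt{1-t^2}+A(t)$. They have $\nabla\phi=(-\sqrt{1-t^2},t)$. So they satisfy (\ref{MA}), but their metric (\ref{metric}) is degenerate. Proposition \ref{p1} gives a nondegenerate entire solution for every convex body.
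\end{rem}

\section{Geodesic completeness}

\begin{pr}
The metric (\ref{metric}) of an entire solution with $K\le1$ is complete only if $\phi$ is constant.
\end{pr}

\begin{proof}
For $K>0$ completeness would make the plane compact, by the Bonnet--Myers theorem. Let $K\le0$ and let $\phi$ be nonconstant. Then there is a unit vector $\nu$ with $\phi(r\nu)\ge r-c$ for all $r>0$. For the first kind this follows from (\ref{leg}). For the second kind it follows from (\ref{leg}) and the fact that $\Omega\ne\C$ (Step 2 above).

Along this ray $1-\phi_r>0$ and $\phi^{-2}$ are both integrable. By the Cauchy--Schwarz inequality, its length $\int\phi^{-1}\sqrt{1-\phi_r^2}\,dr$ is finite.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AA} A. L. Albujer, L. J. Al\'ias, \emph{Spacelike hypersurfaces with constant mean curvature in the steady state space}, arXiv:0709.4398.
\bibitem{BLV} W. F. C. Barboza, H. F. de Lima, M. A. L. Vel\'asquez, \emph{Rigidity and nonexistence of complete spacelike hypersurfaces in the steady state space}, arXiv:2501.11614.
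\bibitem{BC} J. Bertrand, P. Castillon, \emph{Prescribing the Gauss curvature of convex bodies in hyperbolic space}, arXiv:1903.06502.
\bibitem{BSS} F. Bonsante, A. Seppi, P. Smillie, \emph{Entire surfaces of constant curvature in Minkowski 3-space}, arXiv:1805.08024.
\bibitem{Dr} V. Dryuma, \emph{On geometry of gonometric family of cycles}, arXiv preprint, October 2007.
\bibitem{Du} P. L. Duren, \emph{Theory of $H^p$ Spaces}, Academic Press, 1970.
\bibitem{Ep} C. L. Epstein, \emph{Envelopes of horospheres and Weingarten surfaces in hyperbolic 3-space}, preprint, 1984.
\bibitem{Fi} A. Figalli, \emph{The Monge--Amp\`ere Equation and Its Applications}, European Mathematical Society, 2017.
\bibitem{GMM} J. A. G\'alvez, A. Mart\'inez, F. Mil\'an, \emph{Flat surfaces in the hyperbolic 3-space}, Math. Ann. 316 (2000).
\bibitem{HN} P. Hartman, L. Nirenberg, \emph{On spherical image maps whose Jacobians do not change sign}, Amer. J. Math. 81 (1959).
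\bibitem{HHP} L. Hauswirth, F. H\'elein, F. Pacard, \emph{A note on some overdetermined elliptic problem}, arXiv:1001.1060.
\bibitem{Ha} W. K. Hayman, \emph{Multivalent Functions}, 2nd ed., Cambridge University Press, 1994, Chapters 2--3.
\bibitem{KLT} D. Khavinson, E. Lundberg, R. Teodorescu, \emph{An overdetermined problem in potential theory}, arXiv:1205.5165.
\bibitem{Ol} V. Oliker, \emph{Embedding $S^n$ into $R^{n+1}$ with given integral Gauss curvature and optimal mass transport on $S^n$}, Adv. Math. 213 (2007).
\bibitem{Po} Ch. Pommerenke, \emph{Univalent Functions}, Vandenhoeck \& Ruprecht, 1975.
\bibitem{SX} J. Spruck, L. Xiao, \emph{Convex spacelike hypersurfaces of constant curvature in de Sitter space}, arXiv:1203.5739.
\end{thebibliography}

\end{document}
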